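\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RCA}{\ensuremath{\mathbf{RCA}_0}}
\newcommand{\ACA}{\ensuremath{\mathbf{ACA}_0}}
\newcommand{\ATR}{\ensuremath{\mathbf{ATR}_0}}
\newcommand{\PCA}{\ensuremath{\boldsymbol\Pi^1_1\text{-}\mathbf{CA}_0}}
\newcommand{\PPCA}{\ensuremath{\boldsymbol\Pi^1_2\text{-}\mathbf{CA}_0}}
\newcommand{\GHT}{\ensuremath{\mathbf{GHT}}}
\newcommand{\BQO}{\ensuremath{\mathbf{BQO}}}
\newcommand{\LPP}{\ensuremath{\mathbf{LPP}}}
\newcommand{\PL}{\ensuremath{\mathbf{PL}}}
\newcommand{\FMBS}{\ensuremath{\mathbf{FMBS}}}
\newcommand{\N}{\mathbb N}
\newcommand{\Sq}[1]{[#1]^{\omega}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\conc}{{}^\smallfrown}
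\newcommand{\tri}{\vartriangleleft}

\title[The strength of closure theorems for bqos]{On the logical strength of
closure theorems for better-quasi-orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03B30, 03F35. Secondary: 03E15, 06A07}
\keywords{Better-quasi-ordering, reverse mathematics, Higman's theorem,
$\Pi^1_3$-completeness, minimal bad sequence}

\begin{document}

\begin{abstract}
Many results of bqo theory state that some construction turns
better-quasi-orderings into better-quasi-orderings. We determine how strong
such a closure theorem can be when the construction is finitary. Every
$\Pi^1_3$ sentence which implies \PCA\ is equivalent over \RCA\ to the
closure theorem for a single primitive recursive variant of Higman's
ordering, although \ACA\ proves that this variant preserves
well-quasi-orderings. Thus one finitary closure theorem is equivalent to
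\PCA, another is provable in ZFC but not in Zermelo set theory, and a third
holds if and only if every real is constructible. Preservation of bqos is a
$\Pi^1_3$-complete property. We also answer a question of Marcone on the
minimal bad sequence lemma.
\end{abstract}

\maketitle

Nash-Williams \cite{NW} strengthened the notion of well-quasi-ordering (wqo)
to that of better-quasi-ordering (bqo) for the sake of \emph{closure
theorems}, that is, statements of the form ``if $Q$ is bqo then so is
$W(Q)$''. In the basic examples $W(Q)$ consists of the finite, or of the
transfinite, sequences from $Q$ under embeddability. The finite case is the
generalized Higman theorem \GHT. The usual proofs of such results involve
highly impredicative minimality arguments, and one would like to know how
much set existence a closure theorem can really require.

Marcone \cite{Ma} took up this question. He proved both examples in \PCA, and
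showed together with Simpson that the minimality lemma behind his proof is
equivalent to \PCA. He also showed that the two theorems themselves do not
imply \PCA. The reason is that \GHT, although it is a $\Pi^1_3$ sentence, has
a true $\Pi^1_2$ strengthening. Pakhomov and Sold\`a \cite{PS} have since
proved both theorems in \ATR, as he had conjectured.

Stronger principles have been found in the meantime. Fra\"\i ss\'e's
conjecture is provable in \PCA\ \cite{Mo} and, according to a recent preprint
\cite{Fra}, not in \ATR. Being $\Pi^1_2$, it does not imply \PCA. Freund,
Pakhomov and Sold\`a \cite{FPS} showed that the full minimal bad array lemma
is equivalent to \PPCA\ over \ATR, but this concerns a method of proof. The
uniform Kruskal theorem of Freund, Rathjen and Weiermann \cite{FRW} has the
strength of \PCA, which it obtains by quantifying over all finitary
constructions at once. For one fixed finitary construction, preservation of
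wqos is a $\Pi^1_2$ statement. It is therefore absolute, and if true it
cannot imply \PCA.

We show that for bqos there is no such limitation, even when the construction
is finitary. The closure theorem for a finitary operation $W$ is a $\Pi^1_3$
sentence $\BQO(W)$, and from \PCA\ upwards this is the only restriction on
its strength. Our main result, theorem~\ref{main}, provides for every
$\Pi^1_3$ sentence $\varphi$ a primitive recursive $W$ such that
\[
\RCA\vdash\ \BQO(W)\longleftrightarrow(\PCA+\varphi).
\]
An element of $W(Q)$ is a finite sequence from $Q$ with a finite tag, and the
ordering is Higman's with an extra condition. Preservation of wqos by $W$ is
provable in \ACA. It follows that a finitary closure theorem may be
equivalent to \PCA, may need the axiom of replacement, and may change its
truth value under Cohen forcing. In particular the passage to a $\Pi^1_2$
strengthening, which works for \GHT, is impossible in general.

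The closest earlier result is Marcone's theorem \cite{Ma2} that being bqo is
a $\Pi^1_2$-complete property of a quasi-ordering. We need a form of it, and
lemmas~\ref{pouzet} and~\ref{code3} adapt its two ingredients, the first of
which is due to Pouzet \cite{Po}. One clause in the definition of $W$ is
modelled on Rado's example \cite{Ra}. The new step is the transfer theorem of
section~\ref{transfer}. It gains one more set quantifier by making a bad
array in $W(Q)$ converge to a real.

Two limitations should be stated. Our operations are designed for the
purpose, and the results give no information on particular open problems such
as whether finite graphs are bqo under minors. Moreover, a comparison in
$W(Q)$ may match one entry of a sequence with several entries of another, as
happens in the usual orderings of finite sets. We do not know whether the
theorem holds for orderings defined by injective maps alone.

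Sections~\ref{sub} and~\ref{bqo} collect what we need about subsystems and
arrays. Section~\ref{ops} defines the operations, section~\ref{transfer}
proves the transfer theorem, and section~\ref{strength} contains the main
theorem and its consequences. Section~\ref{mbs} is independent of
sections~\ref{bqo}--\ref{strength}. It answers the question raised at the end
of \cite{Ma}: the minimal bad sequence lemma implies \PCA\ even when it is
restricted to relations with finite sets of predecessors.

\section{Subsystems of second order arithmetic}\label{sub}

For the systems \RCA, \ACA, \ATR, \PCA\ and \PPCA\ we refer to \cite{Si}. If
$s$ is a sequence, then $\lh(s)$ is its length, $s[k]$ is its initial segment
of length $k$, and $s^-$ results from removing its first term. The symbols
$\sqsubseteq$ and $\sqsubset$ denote initial segment and proper initial
segment. Finite sequences are identified with their codes, and the code of
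$s$ is at least $\lh(s)$. The letters $x,y$ range over $2^\N$, and $<_{KB}$
is the Kleene--Brouwer ordering.

We use the following known results.

\begin{theorem}[\cite{Si}, section V.1]\label{nf}
For every $\Sigma^1_1$ formula $\theta(x,y)$ there is a primitive recursive
family of nonempty trees $T(x,y)\subseteq\N^{<\omega}$ such that \ACA\ proves
that $\theta(x,y)$ holds if and only if $T(x,y)$ has a path. Whether
$w\in T(x,y)$ depends only on $w$, $x[\lh(w)]$ and $y[\lh(w)]$. Moreover
\ACA\ proves that a tree has no path if and only if $<_{KB}$ well-orders it.
\end{theorem}

\begin{theorem}[Girard; see \cite{Hi}]\label{girard}
Over \RCA, the statement that $\omega^L$ is well-ordered for every
well-ordering $L$ implies \ACA. Here $\omega^L$ is the set of finite
non-increasing sequences from $L$, ordered lexicographically.
\end{theorem}

\begin{theorem}[\cite{Ma}, section 6]\label{lpp}
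Let \LPP\ state that every tree with a path has a leftmost path. Over \RCA,
\LPP\ is equivalent to \PCA.
\end{theorem}

Note that \LPP\ is a $\Pi^1_3$ sentence. Recall also that \ATR\ is
axiomatized over \ACA\ by a $\Pi^1_2$ sentence, namely the comparability of
well-orderings (\cite{Si}, section V.6).

\section{Bqo theory}\label{bqo}

Barriers, subbarriers and the relation $s\tri t$ are defined as in
\cite{Ma}. A $Q$-array is a map $f$ from a barrier to a quasi-ordering
$(Q,\preceq)$. It is bad if $f(s)\npreceq f(t)$ whenever $s\tri t$, and $Q$
is bqo if it has no bad array. Within second order arithmetic all
quasi-orderings are countable.

An array on a barrier with base $A$ induces a continuous map on $\Sq A$ with
discrete range, and it is bad when $f(X)\npreceq f(X^-)$ for all $X$. In
\ATR\ every block contains a barrier (\cite{Ma}, section 2), so there we may
use arbitrary continuous maps as arrays. To \emph{restrict} an array is to
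replace $A$ by an infinite subset. After restricting we can renumber the
base, and so assume that it is $\N$. We write $X^{-i}$ for $X$ without its
first $i$ elements.

The clopen Ramsey theorem is provable in \ATR\ (\cite{Si}, section V.9). It
implies that an array into a bqo has a restriction with $f(X)\preceq f(X^-)$
for all $X$.

\begin{lemma}\label{mono}
\textup{(\ATR)} Every continuous $h:\Sq\N\to\N$ has a restriction which is
either constant or \emph{increasing}, meaning that $h(X)<h(X^-)$ for all $X$.
\end{lemma}

\begin{proof}
Restrict to a base $A$ on which one of the relations $<$, $=$, $>$ always
holds between $h(X)$ and $h(X^-)$. The last would give a descending sequence
of natural numbers. Suppose that equality holds, and let $X\in\Sq A$. Choose
$s\sqsubset X$ which determines $h(X)$, and let $Y$ be the part of $A$ above
$s$. Then $h(X)=h(s\cup Y)=h(Y)=h(A)$.
\end{proof}

An increasing $h$ with base $\N$ satisfies $h(X)\ge\min X$, because $X$ is
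obtained from another infinite set by $\min X$ shifts.

\begin{lemma}\label{limit}
\textup{(\ACA)} Let $\eta:\Sq\N\to2^{<\omega}$ be continuous, with
$\eta(X)\sqsubset\eta(X^-)$ for all $X$. Then $\lh(\eta(X))\ge\min X$, and
there is a single $y$ such that $\eta(X)\sqsubset y$ for all $X$.
\end{lemma}

\begin{proof}
The first claim holds because the length of $\eta$ is increasing. Let
$y=\bigcup_i\eta(\N^{-i})$. Given $X$, choose a nonempty $s\sqsubset X$ which
determines $\eta(X)$, and let $i>\max s$. Then
$\eta(X)=\eta(s\cup\N^{-i})\sqsubset\eta(\N^{-i})\sqsubset y$.
\end{proof}

For $\sigma,\tau\in Q^{<\omega}$ we write $\sigma\le_H\tau$ if there is a
strictly increasing $h:\lh(\sigma)\to\lh(\tau)$ with
$\sigma(i)\preceq\tau(h(i))$ for all $i$. Higman's theorem, that $\le_H$ is
wqo when $Q$ is, is provable in \ACA\ (see \cite{Ma}, section 3).

\begin{theorem}[\cite{PS}]\label{ght}
\textup{(\ATR)} If $Q$ is bqo then $(Q^{<\omega},\le_H)$ is bqo.
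\end{theorem}

For the first part of our main theorem, the earlier proof of this statement
in \PCA\ \cite{Ma} would suffice.

Let $<'$ be a transitive well-founded relation contained in $\preceq$. For
arrays on barriers, $g\le'f$ means that the domain of $g$ is contained in
that of $f$ and that $g(s)\le'f(s)$ there. A bad array $f$ is \emph{locally
minimal} if every bad $g\le'f$ is a restriction of $f$. This property passes
to restrictions.

\begin{theorem}[\cite{Ma}, section 2]\label{lmba}
\textup{(\PCA)} For every bad array $f$ there is a locally minimal bad array
$g\le'f$.
\end{theorem}

\begin{definition}
Let $N\subseteq\N\times\N$. An \emph{$N$-array} is an array $g$ with values
in $\N$ such that $(g(X),g(X^-))\in N$ for all $X$. A quasi-ordering $Q$
\emph{avoids} $N$ if there is a sequence $\langle q_a:a\in\N\rangle$ in $Q$
such that $q_a\npreceq q_b$ for all $(a,b)\in N$.
\end{definition}

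If an $N$-array exists then no bqo avoids $N$. The converse rests on a
construction of Pouzet \cite{Po}; see also \cite{Ma2} and
\cite[section 2]{FPS}. We need it in a $\Pi^1_2$ form.

Given an irreflexive $N$, define by recursion on $b$, and for fixed $b$ by
recursion on $a$,
\[
a\prec_N b\quad\Longleftrightarrow\quad a<b\ \land\ (a,b)\notin N\ \land\
\forall c<a\,(c\prec_N a\to c\prec_N b).
\]
The last clause makes $\prec_N$ transitive. Its reflexive closure
$\preceq_N$ is a well-founded partial ordering of $\N$. It avoids $N$, with
$q_a=a$.

\begin{definition}
\PL\ is the following statement: if $N$ is irreflexive and $f:B\to\N$ is a
$\preceq_N$-bad array, then there is an $N$-array on a subbarrier of $B$.
\end{definition}

A subbarrier of $B$ is specified by an infinite subset of its base, so the
conclusion is $\Sigma^1_1$. The hypothesis is $\Pi^1_1$. Hence \PL\ is a
$\Pi^1_2$ sentence.

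\begin{lemma}\label{pouzet}
\PCA\ proves \PL.
\end{lemma}

\begin{proof}
By theorem~\ref{lmba} we may assume that $f$ is locally minimal with respect
to $\prec_N$. A bad array has no constant restriction. So after restricting
we have $f(s)<f(t)$ whenever $s\tri t$, and $(f(s),f(t))\in N$ holds either
for all $s\tri t$ or for none. In the first case $f$ is an $N$-array.

Suppose that the second case holds. By the definition of $\prec_N$, whenever
$s\tri t$ there is $c\prec_N f(s)$ such that $c\nprec_N f(t)$. Fix $s\in B$,
and let $A$ be the part of the base above $s$. For $Y\in\Sq A$ let $t(Y)$ be
the initial segment of $s^-\cup Y$ that belongs to $B$, and let $c(Y)$ be the
least $c$ as above for the pair $s\tri t(Y)$. The map $Y\mapsto c(Y)$ is
continuous and bounded. By lemma~\ref{mono} it has a constant value $c$ on
some $\Sq{A'}$.

On the subbarrier with base $s\cup A'$, put $g(s)=c$ and let $g$ agree with
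$f$ elsewhere. No $r$ in this subbarrier satisfies $r\tri s$. If $t$ belongs
to it and $s\tri t$, then $t=t(Y)$ for some $Y\in\Sq{A'}$. Hence
$c\nprec_N f(t)$, and also $c\ne f(t)$ because $c<f(s)<f(t)$. Thus $g$ is
bad, which contradicts the local minimality of $f$.
\end{proof}

\section{Finitary operations}\label{ops}

\begin{definition}\label{op}
(\RCA) An \emph{operation} $W$ consists of a set of shapes, a length
$|c|\in\N$ for each shape $c$, and a finite set $W(c,d)$ of subsets of
$|c|\times|d|$ for each pair of shapes. For a quasi-ordering $Q$, let $W(Q)$
be the set of all $(c,\sigma)$ with $\sigma\in Q^{|c|}$, and put
\[
(c,\sigma)\le(d,\tau)\quad\Longleftrightarrow\quad
\exists E\in W(c,d)\ \forall(i,j)\in E\ \ \sigma(i)\preceq\tau(j).
\]
We require this to be a quasi-ordering for every finite $Q$, and hence for
every $Q$. The \emph{closure theorem} $\BQO(W)$ states that $W(Q)$ is bqo for
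every bqo $Q$.
\end{definition}

In other words, two elements are compared by a condition built from the
statements $\sigma(i)\preceq\tau(j)$ with finite conjunctions and
disjunctions. Examples are Higman's ordering, labelled finite trees with or
without the gap condition, and labelled finite graphs under minors. So are
the two orderings of finite sets given by
$\forall i\,\exists j\ \sigma(i)\preceq\tau(j)$ and
$\forall j\,\exists i\ \sigma(i)\preceq\tau(j)$. The notion is a monotone
counterpart of the PO-dilators of \cite{FRW}.

\begin{remark}\label{complexity}
Being bqo is $\Pi^1_2$, so $\BQO(W)$ is $\Pi^1_3$. An array in $W(Q)$
mentions only countably many elements of $Q$. Hence in set theory it makes no
difference whether $Q$ ranges over countable bqos or over all bqos.
\end{remark}

Our operations will be built from families of relations which are enumerated
from a real parameter.

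\begin{definition}
(\RCA) A \emph{pattern} $\mathcal N$ assigns to each $\xi\in2^{<\omega}$ a
set $N_\xi\subseteq\lh(\xi)\times\lh(\xi)$, so that $\xi\sqsubseteq\xi'$
implies $N_\xi\subseteq N_{\xi'}$. In \ACA\ we put $N_x=\bigcup_kN_{x[k]}$.
\end{definition}

\begin{definition}\label{WN}
(\RCA) Let $\mathcal N$ be a pattern. The elements of $W_{\mathcal N}(Q)$ are
the triples $(\xi,m,\sigma)\in2^{<\omega}\times\N\times Q^{<\omega}$ such
that $\lh(\xi)\le m$ and $\lh(\xi)\le\lh(\sigma)$.

Two triples $u=(\xi,m,\sigma)$ and $u'=(\xi',m',\sigma')$, in this order,
\emph{match up to $k$} if
\[
k\le\lh(\xi),\quad k\le\lh(\xi'),\quad \xi[k]=\xi'[k],\quad\text{and}\quad
\sigma(p)\preceq\sigma'(p)\text{ for all }p<k.
\]
We put $u\le u'$ if
\begin{equation}\tag{$*$}
\sigma\le_H\sigma',\qquad m\le m',\qquad
\xi=\xi'\ \text{ or }\ \lh(\xi)<\lh(\xi'),
\end{equation}
and in addition at least one of the following holds:
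\begin{enumerate}
\item[(a)] $\xi=\xi'$, and $u,u'$ match up to $\lh(\xi)$;
\item[(b)] $m<\lh(\xi')$;
\item[(c)] for some $k$, the triples $u,u'$ match up to $k$ and
$\sigma(a)\preceq\sigma'(b)$ for some $(a,b)\in N_{\xi[k]}$.
\end{enumerate}
\end{definition}

Clause (c) makes two elements comparable when their entries fail to avoid the
pattern. Such a failure is not a transitive condition by itself. The
requirement of matching repairs this.

\begin{lemma}
\textup{(\RCA)} $W_{\mathcal N}$ is an operation, primitive recursive in
$\mathcal N$.
\end{lemma}

\begin{proof}
Take $(\xi,m,\lh(\sigma))$ as the shape of $(\xi,m,\sigma)$. For fixed shapes
the definition has the required form. Reflexivity follows from (a).

Suppose that $u\le u'\le u''$, where $u''=(\xi'',m'',\sigma'')$. Condition
$(*)$ is transitive. If either step satisfies (b), then so does the pair
$u,u''$, because $m\le m'$ and $\lh(\xi')\le\lh(\xi'')$. If both steps
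satisfy (a), then so does the pair $u,u''$.

In the remaining case one step satisfies (c), and the other satisfies (a) or
(c). Let $k$ be the least number witnessing (c) for either step, and let
$(a,b)$ be a corresponding pair. Then $k\le\lh(\xi')$, and both steps match
up to $k$. Hence $u,u''$ match up to $k$, and $(a,b)\in N_{\xi[k]}$. Since
$a,b<k$ we have
\[
\sigma(a)\preceq\sigma'(b)\preceq\sigma''(b)\qquad\text{or}\qquad
\sigma(a)\preceq\sigma'(a)\preceq\sigma''(b),
\]
according as the witness belongs to the first or the second step. So (c)
holds for $u,u''$.
\end{proof}

\begin{lemma}\label{wqo}
\textup{(\ACA)} If $Q$ is wqo then $W_{\mathcal N}(Q)$ is wqo.
\end{lemma}

\begin{proof}
Consider a sequence of triples $(\xi_i,m_i,\sigma_i)$. By Higman's theorem
and Ramsey's theorem for pairs we may assume that $\sigma_i\le_H\sigma_j$ and
$m_i\le m_j$ for $i<j$. If the lengths of the $\xi_i$ are unbounded, then
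$\lh(\xi_0)\le m_0<\lh(\xi_j)$ for some $j$, and $(*)$ and (b) hold.
Otherwise we may assume that all $\xi_i$ equal one string, of length $n$. By
Higman's theorem $\sigma_i[n]\le_H\sigma_j[n]$ for some $i<j$. An embedding
between sequences of equal length is the identity, so $(*)$ and (a) hold.
\end{proof}

\section{The transfer theorem}\label{transfer}

\begin{theorem}\label{tr}
Let $\mathcal N$ be a pattern.
\begin{enumerate}
\item \textup{(\RCA)} If $\BQO(W_{\mathcal N})$ holds, then \ACA\ holds, and
there is no $x$ such that some bqo avoids $N_x$.
\item \textup{(\ATR)} If for every $x$ there is an $N_x$-array, then
$\BQO(W_{\mathcal N})$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \textup{(1)}]
The map $\sigma\mapsto(\langle\rangle,0,\sigma)$ embeds
$(Q^{<\omega},\le_H)$ in $W_{\mathcal N}(Q)$, so \GHT\ holds. A well-ordering
$L$ is bqo, because the values of a bad array at $X,X^-,X^{-2},\dots$ would
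descend. Hence $L^{<\omega}$ is wqo. On non-increasing sequences $\le_H$ is
contained in the lexicographic ordering, so $\omega^L$ is well-ordered. By
theorem~\ref{girard} we have \ACA.

Now suppose that $Q$ avoids $N_x$ by means of $\langle q_a\rangle$. Define an
array on the barrier of pairs $n<m$ by
\[
f(n,m)=\bigl(x[n],\,m,\,\langle q_0,\dots,q_{n-1}\rangle\bigr).
\]
For $n<m<l$, compare $f(n,m)$ with $f(m,l)$. Clause (a) fails because
$n\ne m$. Clause (b) would say that $m<m$. Clause (c) would give
$q_a\preceq q_b$ for some $(a,b)\in N_x$. So $f$ is bad, and
$\BQO(W_{\mathcal N})$ implies that $Q$ is not bqo.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
Let $Q$ be bqo, and suppose that $f:\Sq\N\to W_{\mathcal N}(Q)$ is a bad
array. Write $f(Z)=(\xi_Z,m_Z,\sigma_Z)$ and $n_Z=\lh(\xi_Z)$. Let $k_Z$ be
the largest $k$ such that $f(Z),f(Z^-)$ match up to $k$. It depends
continuously on $Z$, and $k_Z\le n_Z$.

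By theorem~\ref{ght} and lemma~\ref{mono}, after finitely many restrictions
we may assume that
\[
\sigma_Z\le_H\sigma_{Z^-}\quad\text{and}\quad m_Z\le m_{Z^-}
\qquad\text{for all }Z,
\]
and that each of the maps $Z\mapsto n_Z$ and $Z\mapsto k_Z$ is constant or
increasing.

\smallskip
\emph{Step 1: $k_Z$ is increasing.} Suppose that it has a constant value $k$.
If $n_Z$ is constantly equal to $k$, then $f(Z)\le f(Z^-)$ by (a), which is
impossible. So either $n_Z$ is constant and greater than $k$, or it is
increasing. After discarding finitely many elements of the base, we have
$n_Z>k$ for all $Z$. Then $\xi_Z(k)$ and $\sigma_Z(k)$ are always defined.
Restrict so that $\xi_Z(k)$ is constant. As $Q$ is bqo, some $Z$ satisfies
$\sigma_Z(k)\preceq\sigma_{Z^-}(k)$. Then $f(Z),f(Z^-)$ match up to $k+1$, a
contradiction.

Since $k_Z\le n_Z$, the map $Z\mapsto n_Z$ is unbounded, and hence it is
increasing too. Thus $(*)$ holds for every pair $f(Z),f(Z^-)$. It remains to
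find one such pair which satisfies (c).

\smallskip
\emph{Step 2: the array determines a real.} For every $Z$ we have
\[
\xi_Z[k_Z]=\xi_{Z^-}[k_Z]\sqsubset\xi_{Z^-}[k_{Z^-}].
\]
By lemma~\ref{limit} there is $x$ such that
\begin{equation}\label{conv}
k_Z\ge\min Z\quad\text{and}\quad\xi_Z[k_Z]\sqsubset x\qquad\text{for all }Z.
\end{equation}

\emph{Step 3: combining $f$ with an $N_x$-array.} Let $g$ be an $N_x$-array,
and let $j(X)$ be the least $j$ such that $(g(X),g(X^-))\in N_{x[j]}$. The
map $j$ is continuous, and $g(X)<j(X)$. Restrict $g$ to a base $A$ on which
$j(X)\le j(X^-)$ always holds. For $X\in\Sq A$ put
\[
\zeta(X)=j(X)+\min X,\qquad \Phi(X)=\{\zeta(X^{-i}):i\in\N\}.
\]
The map $\zeta$ is increasing. Therefore $\Phi:\Sq A\to\Sq\N$ is continuous
and $\Phi(X^-)=\Phi(X)^-$. By \eqref{conv},
\begin{equation}\label{bound}
g(X)<j(X)\le\min\Phi(X)\le k_{\Phi(X)}\le\lh(\sigma_{\Phi(X)}).
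\end{equation}
So we can define a $Q$-array by
\[
q(X)=\sigma_{\Phi(X)}(g(X)).
\]
Since $Q$ is bqo, there is $X$ with $q(X)\preceq q(X^-)$. Put $Z=\Phi(X)$,
$a=g(X)$, $b=g(X^-)$ and $k=j(X)$. By \eqref{bound}, the triples
$f(Z),f(Z^-)$ match up to $k$. By \eqref{conv} we have $\xi_Z[k]=x[k]$, so
$(a,b)\in N_{\xi_Z[k]}$. Finally
\[
\sigma_Z(a)=q(X)\preceq q(X^-)=\sigma_{Z^-}(b).
\]
Hence (c) holds and $f(Z)\le f(Z^-)$. This contradicts the badness of $f$.
\end{proof}

\section{The strength of closure theorems}\label{strength}

We now translate sentences into patterns. For $\Pi^1_2$ sentences,
well-orderings are enough.

\begin{lemma}\label{code2}
For every $\Pi^1_2$ sentence $\psi$ there is a primitive recursive pattern
for which \ACA\ proves the following. If $\psi$ holds, then there is an
$N_x$-array for every $x$. If $\psi$ fails, then for some $x$ a bqo avoids
$N_x$.
\end{lemma}

\begin{proof}
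By theorem~\ref{nf}, $\psi$ says that each tree $T(x)$ in a certain family
has a path. Let
\[
N_x=\{(v,w):v,w\in T(x)\land w<_{KB}v\}.
\]
The part of $N_x$ below $k$ depends only on $x[k]$, so this defines a
pattern. If $z$ is a path of $T(x)$, then $X\mapsto z[\min X]$ is an
$N_x$-array. If $T(x)$ has no path, then $(T(x),\le_{KB})$ is a
well-ordering, and hence a bqo. It avoids $N_x$: put $q_v=v$ for $v\in T(x)$,
and let $q_v$ be the root otherwise.
\end{proof}

The next lemma is a version, with a real parameter, of the coding in
\cite{Ma2}.

\begin{lemma}\label{code3}
For every $\Pi^1_3$ sentence $\varphi$ there is a primitive recursive
pattern, with all $N_x$ irreflexive, such that \ATR\ proves that $\varphi$
holds if and only if there is an $N_x$-array for every $x$.
\end{lemma}

\begin{proof}
By theorem~\ref{nf}, $\varphi$ says that for every $x$ there is $y$ such that
$T(x,y)$ has no path.

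A \emph{chain} is a sequence $u=\langle\eta_0,\dots,\eta_l\rangle$ of
nonempty binary strings, with $l\ge1$ and
$\eta_0\sqsubset\dots\sqsubset\eta_l$. Since $\lh(\eta_l)\ge l+1$, level
$l+1$ of $T(x,y)$ is the same for all $y\sqsupset\eta_l$. Call $u$
\emph{$x$-terminal} if that level contains no $w$ such that
$w(i)\le\lh(\eta_i)$ for all $i\le l$. Let
\[
N_x=\{(u,v):u\text{ and }v\text{ are $x$-terminal chains and }
u^-\sqsubseteq v\}.
\]
This relation is irreflexive, and its part below $k$ depends only on $x[k]$.
We show that there is an $N_x$-array if and only if some $T(x,y)$ has no
path.

Suppose that $T(x,y)$ has no path. Let $X$ be an infinite set of positive
integers, enumerated as $X(0)<X(1)<\cdots$. By K\"onig's lemma there is a
least $l(X)\ge1$ such that the chain
\[
g(X)=\langle y[X(i)]:i\le l(X)\rangle
\]
is $x$-terminal. Since $X(i)<X^-(i)$ for all $i$, we have $l(X)\le l(X^-)$.
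Hence $g(X)^-\sqsubseteq g(X^-)$, and $g$ is an $N_x$-array.

Conversely, let $g$ be an $N_x$-array with base $\N$, and let $\eta(X)$ be
the first term of $g(X)$. Using $g(X)^-\sqsubseteq g(X^-)$, induction on $i$
shows that
\[
g(X)(i)=\eta(X^{-i})\qquad\text{for }i<\lh(g(X)).
\]
This induction is arithmetical if we fix $X$ and treat all its shifts
together. Chains have at least two terms, so $\eta(X)\sqsubset\eta(X^-)$. Let
$y$ be given by lemma~\ref{limit}.

Suppose that $T(x,y)$ has a path $z$, and choose $X$ with $X(i)\ge z(i)$ for
all $i$. Then each $g(X)(i)$ is an initial segment of $y$ of length at least
$\min X^{-i}=X(i)$. So $z[\lh(g(X))]$ shows that $g(X)$ is not $x$-terminal,
a contradiction.
\end{proof}

To get from the conclusion of theorem~\ref{tr}(1) to an $N_x$-array we need
\PL, which is not available in the base theory. Since \PL\ is $\Pi^1_2$, we
can make the closure theorem supply it.

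\begin{theorem}\label{main}
\begin{enumerate}
\item For every $\Pi^1_3$ sentence $\varphi$ there is a primitive recursive
operation $W$ such that, over \RCA, $\BQO(W)$ is equivalent to
$\PCA+\varphi$.
\item For every $\Pi^1_2$ sentence $\psi$ there is a primitive recursive
operation $W$ such that, over \RCA, $\BQO(W)$ is equivalent to $\ATR+\psi$.
\end{enumerate}
In both cases \ACA\ proves that $W(Q)$ is wqo whenever $Q$ is wqo.
\end{theorem}

\begin{proof}
Let $\alpha$ be a $\Pi^1_2$ sentence which axiomatizes \ATR\ over \ACA.

(1) Apply lemma~\ref{code2} to $\alpha\land\PL$ to obtain $\mathcal N^0$, and
lemma~\ref{code3} to $\LPP\land\varphi$ to obtain $\mathcal N^1$. Combine
them into one pattern $\mathcal N$ by putting $N_{\langle\rangle}=\emptyset$
and $N_{\langle i\rangle\conc\xi}=N^i_\xi$. The relations $N_x$ are then
exactly the relations of the forms $N^0_x$ and $N^1_x$. Let
$W=W_{\mathcal N}$.

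Assume $\PCA+\varphi$. Then $\alpha$, \PL\ and \LPP\ hold, the last two by
lemma~\ref{pouzet} and theorem~\ref{lpp}. So there is an $N_x$-array for
every $x$, and theorem~\ref{tr}(2) gives $\BQO(W)$.

Conversely, assume $\BQO(W)$ in \RCA. By theorem~\ref{tr}(1) we have \ACA,
and no bqo avoids any $N^i_x$. For $i=0$, lemma~\ref{code2} yields \ATR\ and
\PL. Now fix $x$ and put $N=N^1_x$. The ordering $\preceq_N$ avoids $N$, so
it has a bad array. By \PL\ there is an $N$-array. As $x$ was arbitrary,
lemma~\ref{code3} gives \LPP\ and $\varphi$. By theorem~\ref{lpp} we obtain
\PCA.

(2) Let $\mathcal N$ be the pattern of lemma~\ref{code2} for
$\alpha\land\psi$, and apply both parts of theorem~\ref{tr} to
$W=W_{\mathcal N}$.

The last assertion is lemma~\ref{wqo}.
\end{proof}

Together with remark~\ref{complexity}, this identifies the theories that
contain \PCA\ and are axiomatized over \RCA\ by the closure theorem for a
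primitive recursive operation. They are exactly the extensions of \PCA\ by
one $\Pi^1_3$ sentence.

\begin{corollary}\label{examples}
There are primitive recursive operations $W_1,W_2,W_3$, each of which
preserves wqos provably in \ACA, with the following properties.
\begin{enumerate}
\item $\BQO(W_1)$ is equivalent to \PCA\ over \RCA. It does not follow in
\ATR\ from any true $\Pi^1_2$ sentence.
\item $\BQO(W_2)$ is equivalent to Borel determinacy over \PCA. It is
provable in ZFC, but not in Zermelo set theory with choice.
\item ZFC proves that $W_3$ preserves bqos if and only if every real is
constructible. So $\BQO(W_3)$ holds in $L$ and fails after a Cohen real is
added.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) let $\varphi$ be trivially true. The second claim follows because no
$\Pi^1_2$ sentence consistent with \ATR\ implies \PCA\ over \ATR\
(\cite{Ma}, section 1). Borel determinacy is a $\Pi^1_3$ sentence, provable
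in ZFC by Martin \cite{Mar} and unprovable in Zermelo set theory with choice
by Friedman \cite{Fr}. This gives (2). The set of constructible reals is
$\Sigma^1_2$, so the sentence in (3) is $\Pi^1_3$.
\end{proof}

\begin{remark}
The system \PPCA\ is not reached: if $\PCA+\BQO(W)$ is consistent, then it
does not prove \PPCA. Indeed, \PPCA\ proves that there is a countable coded
$\beta_2$-model (\cite{Si}, theorems VII.6.9 and VII.7.4). Such a model
satisfies every true $\Pi^1_3$ sentence, in particular \LPP\ and $\BQO(W)$.
So the theory would prove its own consistency. Thus no true closure theorem
for a primitive recursive operation implies the minimal bad array lemma over
\ATR, although some have far greater consistency strength.
\end{remark}

The remaining results of this section are proved in ZFC. We regard operations
as points of $\N^\N$.

\begin{theorem}\label{complete}
The set of operations which preserve bqos is $\boldsymbol\Pi^1_3$-complete,
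even among the operations which preserve wqos.
\end{theorem}

\begin{proof}
Let $P\subseteq2^\N$ be $\boldsymbol\Pi^1_3$. With a further parameter $r$,
the construction of lemma~\ref{code3} gives patterns $\mathcal N^r$,
depending continuously on $r$, such that $r\in P$ if and only if there is an
$N^r_x$-array for every $x$. By theorem~\ref{tr} and lemma~\ref{pouzet} this
is equivalent to $\BQO(W_{\mathcal N^r})$. All these operations preserve wqos
by lemma~\ref{wqo}.
\end{proof}

\begin{corollary}
Let $\mathcal K$ be a $\boldsymbol\Sigma^1_2$ class of countable bqos, for
example the class of finite products of well-orderings and finite
quasi-orderings. Then there is an operation which preserves wqos and sends
every member of $\mathcal K$ to a bqo, but does not preserve bqos.
\end{corollary}

\begin{proof}
The condition that $W(Q)$ is bqo for all $Q\in\mathcal K$ is
$\boldsymbol\Pi^1_2$. Apply theorem~\ref{complete}.
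\end{proof}

\section{The minimal bad sequence lemma with finite sets of
predecessors}\label{mbs}

Following \cite{Ma}, we index a bad sequence $\langle q_n:n\in A\rangle$ by
an arbitrary infinite set $A\subseteq\N$. It is \emph{minimal} with respect
to $<'$ if there is no bad sequence $\langle q'_n:n\in A'\rangle$ with
$A'\subseteq A$ such that $q'_n\le'q_n$ for all $n\in A'$ and $q'_n<'q_n$ for
some $n\in A'$.

\begin{definition}
\FMBS\ is the following statement. Let $(Q,\preceq)$ be a quasi-ordering, and
let $<'$ be a transitive well-founded relation contained in $\preceq$, under
which every element has only finitely many predecessors. If $Q$ has a bad
sequence, then it has one which is minimal with respect to $<'$.
\end{definition}

The relation used in the proof of Higman's theorem is of this kind. Marcone
(\cite{Ma}, section 6) asked whether \FMBS\ still implies \PCA.

\begin{lemma}\label{ill}
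\textup{(\RCA)} Assume \FMBS. Let $L$ be a linear ordering which has an
infinite descending sequence. Then the set $I$ of those $a\in L$ below which
there is an infinite descending sequence exists.
\end{lemma}

\begin{proof}
Put $a<'b$ if $a<_Lb$ and also $a<b$ as natural numbers. By \FMBS\ there is a
minimal bad sequence $\langle q_n:n\in A\rangle$. It is strictly descending
in $L$, so its terms are unbounded as numbers. We claim that whenever
$n\in A$ and $a<q_n$, there is a descending sequence below $a$ if and only if
$q_n<_La$. This gives a $\Delta^0_1$ definition of $I$.

One direction is clear. For the other, suppose that
$q_n>_La>_La_0>_La_1>_L\cdots$. If $q_m<_La$ for some $m\in A$, then $m>n$.
Putting $a$ at the index $n$, and keeping $q_i$ at the indices $i\ge m$ in
$A$, gives a bad sequence which contradicts minimality. Otherwise
$a_i<_Lq_m$ for all $i$ and all $m\in A$. Choose $n_0<n_1<\cdots$ in $A$ with
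$a_i<q_{n_i}$. Then $a_i<'q_{n_i}$, and putting $a_i$ at the index $n_i$
again contradicts minimality.
\end{proof}

\begin{theorem}
\textup{(\RCA)} \FMBS\ is equivalent to \PCA.
\end{theorem}

\begin{proof}
\FMBS\ is a special case of theorem~\ref{lmba}. For the converse we first
derive \ACA. Let $\theta(n,m)$ be a bounded formula, and consider the tree
\[
T=\{v\in2^{<\omega}:\forall n,m<\lh(v)\ (\theta(n,m)\to v(n)=1)\}.
\]
By bounded $\Sigma^0_1$ comprehension, for each $l$ there is a binary string
$\chi_l$ of length $l$ such that $\chi_l(n)=1$ if and only if
$\exists m\,\theta(n,m)$. The extensions of $\chi_l$ by ones lie in $T$ and
descend in $<_{KB}$. So lemma~\ref{ill} applies to $(T,<_{KB})$, and
$\chi_l\in I$.

Suppose that $v\in T$ has length $l$ and lies to the left of $\chi_l$. Every
$w<_{KB}v$ in $T$ also lies to the left of $\chi_l$. Hence $w(n)=0$ for some
$n<l$ with $\chi_l(n)=1$. By $\Sigma^0_1$ bounding, the least witnesses $m$
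for these $n$ are bounded, and this bounds $\lh(w)$. So there are only
finitely many such $w$, and $v\notin I$. Therefore $\chi_l$ is the leftmost
element of $I$ of length $l$. It follows that
$\{n:\exists m\,\theta(n,m)\}$ is computable from $I$, and \ACA\ holds.

By theorem~\ref{lpp} it remains to prove \LPP. Let $T$ be any tree with a
path, and let $I$ be given by lemma~\ref{ill} for $(T,<_{KB})$. Apply the
last part of theorem~\ref{nf} to the tree of nodes that are comparable with a
node $v$ or lie to its left. This shows that $v\in I$ if and only if some
path passes through $v$ or to the left of $v$.

Call $v$ \emph{leftmost} if $v\in I$ and no node to the left of $v$ belongs
to $I$. This property is arithmetical in $I$, and the root has it. If $v$ is
leftmost, then no path passes to its left, so some path passes through it.
Hence some immediate successor of $v$ belongs to $I$. The first such
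successor is again leftmost, because $I$ is closed under initial segments. By
recursion we obtain a path all of whose nodes are leftmost. It is the
leftmost path of $T$.
\end{proof}

\end{document}
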